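\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Ex}[Remark]{Example}

\DeclareMathOperator{\E}{\mathrm{E}}
\DeclareMathOperator{\artanh}{artanh}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\chf}[1]{\mathbf{1}_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\medskip\noindent}

\allowdisplaybreaks[1]

\title{Covering by $k$-wise independent events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines how independent a family of events can be when at least one of them is certain to occur. For events with arbitrary probabilities $q_i$, the largest possible degree of independence is $\sum \min(2 q_i, 1)$, up to an error of cube root order. For equal probabilities, the order of the error is shown to be exact. In particular, for $p > 1/2$, the least number of $k$-wise independent bits of mean $p$ which are never all equal to $1$ is asymptotic to $k/(2(1-p))$, uniformly in $p$, and the size of the next term is found. This closes a gap left open by Benjamini, Gurel-Gurevich and Peled. The transition is also shown to be abrupt: across a window of the same cube root order, the minimal probability that $n$ such bits all equal $1$ rises from zero to nearly $p^n$.
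\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $A_1, A_2, \ldots, A_n$ be events with probabilities $q_1, q_2, \ldots, q_n \in (0,1)$. If they are independent, then with probability $\prod (1 - q_i) > 0$ none of them occurs. Suppose that they are only \emph{$k$-wise independent}, so that any $k$ of them are independent. Then they may cover the whole probability space. Denote by
\[
\kappa = \kappa(q_1, q_2, \ldots, q_n)
\]
the largest $k$ for which this can happen. For example, $\kappa \geq 1$ exactly when $\sum q_i \geq 1$, while for $q_i \equiv 1/2$ a parity constraint shows that $\kappa = n-1$.

\br
The case of equal probabilities $q = 1-p$ was studied by Benjamini, Gurel-Gurevich and Peled \cite{BGP}. In their language, $m(n,k,p)$ is the minimal probability that $n$ bits, $k$-wise independent and each of mean $p$, are all equal to $1$, and the threshold of interest is
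\[
n_c(k,p) = \min \set{n : m(n,k,p) = 0}.
\]
For $p \leq 1/2$ it equals $k+1$. For $p > 1/2$ they obtained
\[
\frac{k}{2q} \leq n_c(k,p) \leq C \, \frac{k}{q} \log \frac{1}{q},
\]
and left the true size of $n_c$ open. The lower bound comes from the classical moment problem. The upper bound comes from linear codes, and requires $1/q$ to be a prime power. The companion problem of the maximal probability is treated in \cite{PYY}.

\br
The Poisson limit of this question is older. It is a model problem of Selberg \cite{Selberg}, a sieve in which all the primes have the same size. Here one asks how large $\lambda$ has to be before some distribution on the positive integers shares its first $k$ moments with the Poisson distribution of mean $\lambda$. Selberg placed the threshold between $\lfloor (k+1)/2 \rfloor$ and $k$. His upper bound has a binomial version: subtracting $p^n (-1)^y \binom{k+1}{y}$ from the binomial probabilities shows that $n_c \leq \lceil (k+1) p/q \rceil$. This removes the logarithm, but misses the lower bound by a factor of $2p$. Brady \cite{Brady} showed that for large $k$ the Poisson threshold lies between $k/2 + c k^{1/3}$ and $k/2 + C k^{1/2}$.

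\br
We solve the problem for arbitrary probabilities. The answer involves two quantities,
\begin{equation}
\label{W-V}
W = \sum_{i=1}^n \min(2 q_i, 1), \qquad V = \sum_{i: q_i < 1/2} q_i (1 - q_i) (1 - 2 q_i).
\end{equation}
If all $q_i \leq 1/2$, then $W$ is twice the mean, and $V$ is the third cumulant, of the number of events that would occur under full independence. In Section~\ref{Section:General} we prove that
\[
W - 62 (V + 2)^{1/3} \leq \kappa \leq W.
\]
The upper bound is a form of Selberg's sieve. The lower bound is the main result. It rests on a generating function which has modulus one on the unit circle, and whose $j$'th coefficient is orthogonal to all polynomials of degree less than $j$. In the Poisson limit it improves Brady's $k^{1/2}$ to the optimal $k^{1/3}$.

\br
Section~\ref{Section:Equal} concerns equal probabilities. There we show that the term $V^{1/3}$ is really present. As a consequence, for all $k \geq 1$ and $1/2 < p < 1$,
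\begin{equation}
\label{Main}
c \bigl((2p-1) k \bigr)^{1/3} - C \leq 2 (1-p) \, n_c(k,p) - k \leq C \bigl((2p-1) k \bigr)^{1/3} + C,
\end{equation}
with absolute constants $c, C > 0$. We make no claim about the best values of these constants. We also show that as soon as $k - W$ is large compared to $1 + V^{1/3}$, every $k$-wise independent law gives the all-ones configuration probability $(1 + o(1)) p^n$. An estimate for Krawtchouk polynomials is proven in the appendix.

\section{Arbitrary probabilities}
\label{Section:General}

\subsection{Notation}
Let $X_1, \ldots, X_n$ be the coordinates on $\set{0,1}^n$, thought of as the indicators of the events, and let $Y = \sum X_i$. Denote by $P$ the product law with $P(X_i = 1) = q_i$, and by $\E$ its expectation. Put
\[
p_i = 1 - q_i, \qquad r_i = q_i / p_i, \qquad \eps_i = p_i - q_i = 1 - 2 q_i.
\]
A function has \emph{degree at most $k$} if it is a sum of functions each of which depends on at most $k$ coordinates. A probability measure $\mu$ on $\set{0,1}^n$ is $k$-wise independent if $\int f \,d\mu = \E f$ for all such $f$. It is a \emph{covering} if $\mu(Y = 0) = 0$. Thus $\kappa$ is the largest $k \geq 0$ for which there is a $k$-wise independent covering. Both of our upper bounds on $\kappa$ use the following immediate fact:
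\begin{equation}
\label{Duality}
\text{if } \deg \Phi \leq k, \quad \Phi \leq 0 \text{ on } \set{Y \geq 1}, \quad \E \Phi > 0, \quad \text{then } \kappa < k.
\end{equation}

\br
Let $\xi_i = (q_i - X_i)/p_i$. It equals $r_i$ if $X_i = 0$ and $-1$ if $X_i = 1$, and $\E \xi_i = 0$, $\E \xi_i^2 = r_i$. For a set $S$ of indices, write $\xi_S = \prod_{i \in S} \xi_i$ and $r_S = \prod_{i \in S} r_i$. Up to normalization, the $\xi_S$ are the Wick products of the $X_i$. They form an orthogonal basis of $L^2(P)$, with $\E \xi_S^2 = r_S$, and those with $\abs{S} \leq k$ span the functions of degree at most $k$.

\subsection{Selberg's inequality}
The next proposition is Selberg's lower bound sieve \cite{Selberg} in the present setting. We include the proof because the exact identity is needed later.

\begin{Prop}
\label{Prop:Selberg}
Let $\lambda = \sum q_i$, let $d \geq 0$ be an integer, and put
\[
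f(y) = \max(d + 1 - y, 0), \qquad R = \sum_S f(\abs{S}) \, \xi_S.
\]
Then
\begin{equation}
\label{Selberg}
R(0) = \frac{\E f(Y)}{P(Y=0)}, \qquad \E \left[ (1 - Y) R^2 \right] = (d + 1 - \lambda) \frac{\E f(Y)}{P(Y=0)}.
\end{equation}
Consequently, $\kappa \leq W$.
\end{Prop}

\begin{proof}
The configuration $\chf{S}$ has probability $P(Y=0) \, r_S$. This gives the first formula, and also
\[
P(Y=0) \E R^2 = \E f(Y)^2.
\]
On $\set{X_i = 1}$ we have $\xi_i = -1$, and so $R = \sum_{S \not\ni i, \abs{S} \leq d} \xi_S$. Therefore
\[
P(Y=0) \E [X_i R^2] = q_i \, P(X_i = 0, Y \leq d) = \E \left[ (q_i - X_i) f(Y) \right],
\]
where the last equality follows by integrating over $X_i$ first. Summing over $i$,
\[
P(Y=0) \E \left[ (1 - Y) R^2 \right] = \E \left[ f(Y) (f(Y) - \lambda + Y) \right] = (d + 1 - \lambda) \E f(Y).
\]

\br
Now apply this only to the coordinates with $q_i < 1/2$. Denote the resulting objects by $\lambda', Y', R'$, and take $d = \lfloor \lambda' \rfloor$. The function
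\[
\Phi = (1 - Y') (R')^2 \prod_{i: q_i \geq 1/2} (1 - X_i)
\]
has degree at most $W + 1$, has positive expectation, and is non-positive on $\set{Y \geq 1}$. By \eqref{Duality}, $\kappa \leq W$.
\end{proof}

\subsection{Certificates}
The coverings we construct have density at most $2$ with respect to $P$. This extra property allows them to be combined.

\begin{Defn}
Let $I \subset \set{1, \ldots, n}$. A real function $h$ on $\set{0,1}^I$ has \emph{order at least $\nu$} if it is a linear combination of the $\xi_S$ with $S \subset I$, $\abs{S} \geq \nu$. It is a \emph{certificate} if
\[
\max \abs{h} = h(0) = 1.
\]
Denote by $\nu(I)$ the largest order of a certificate on $\set{0,1}^I$. Since the constant $1$ is a certificate, $\nu(I) \geq 0$.
\end{Defn}

\begin{Lemma}
\label{Lemma:Certificates}
Certificates have the following properties.
\begin{enumerate}
\item[(a)]
$\kappa \geq \nu(\set{1, \ldots, n}) - 1$.
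\item[(b)]
If $I$ and $J$ are disjoint, then $\nu(I \cup J) \geq \nu(I) + \nu(J)$.
\item[(c)]
Let $h \neq 0$ be a function on $\set{0,1}^I$ of order at least $\nu$, and suppose that $\abs{h}$ attains its maximum at $\chf{A}$. Then $\nu(I \setminus A) \geq \nu - \abs{A}$.
\item[(d)]
If $q_i \geq 1/2$, then $\nu(\set{i}) = 1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $h$ is a certificate of order at least $\nu \geq 1$, then $(1 - h) P$ is a $(\nu - 1)$-wise independent probability measure with no mass at $0$. This proves (a). For (b), multiply the two certificates. For (c), set $X_i = 1$ for all $i \in A$ and divide by $h(\chf{A})$. The result is a certificate, and the substitution turns $\xi_S$ into $\pm \xi_{S \setminus A}$. For (d), use $\xi_i / r_i$.
\end{proof}

\noindent
By (b) and (d), it remains to treat the coordinates with $q_i < 1/2$. For a set $I$ of such coordinates, denote
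\[
W(I) = \sum_{i \in I} 2 q_i, \qquad \eps(I) = \sum_{i \in I} \eps_i = \abs{I} - W(I).
\]
We begin with a crude estimate.

\begin{Lemma}
\label{Lemma:Crude}
If $q_i < 1/2$ for all $i \in I$, then $\nu(I) \geq W(I) - 4 \eps(I) - 1$.
\end{Lemma}

\begin{proof}
An index with $q_i < 1/4$ makes a negative contribution to the right-hand side. So by Lemma~\ref{Lemma:Certificates}(b) we may assume that all $q_i \geq 1/4$. Then $\eps_i \leq 1/2$, and by convexity
\[
\ell_i = \log \frac{p_i}{q_i} = \log \frac{1 + \eps_i}{1 - \eps_i} \leq (2 \log 3) \, \eps_i < \frac{5}{4}.
\]
Partition $I$ into the least possible number $G$ of classes, in each of which the sum of the $\ell_i$ is at most $5/4$. The sum over any two classes exceeds $5/4$, and so
\[
G \leq 1 + \frac{8}{5} \sum_{i \in I} \ell_i \leq 1 + 4 \eps(I).
\]
For a class $J$, put $s = \sum_{i \in J} \ell_i X_i$ and $h = (1 - s) \, \xi_J / r_J$. Then $h(0) = 1$, and $\abs{h} = \abs{1 - s} e^s \leq 1$ because $0 \leq s \leq 5/4$. Since $X_i \xi_J$ is a linear combination of $\xi_J$ and $\xi_{J \setminus \set{i}}$, the order of $h$ is at least $\abs{J} - 1$. Thus $\nu(I) \geq \abs{I} - G \geq W(I) - G$.
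\end{proof}

\subsection{A unimodular generating function}
Let $I = \set{i : q_i < 1/2}$. For $x \in \set{0,1}^I$, define
\[
F(x, z) = \prod_{i \in I} F_i(x_i, z), \qquad F_i(0, z) = \frac{p_i + q_i z}{p_i + q_i z^{-1}}, \qquad F_i(1, z) = -z.
\]
This function is holomorphic for $\abs{z} > \max_{i \in I} r_i$, a region which contains the unit circle. Write its Laurent expansion there as
\[
F(x, z) = \sum_{j \in \mathbb{Z}} H_j(x) z^j.
\]
The coefficients $H_j$ are real.

\begin{Prop}
\label{Prop:Generating}
Let $U = V + 2$.
\begin{enumerate}
\item[(a)]
$H_j$ has order at least $j$.
\item[(b)]
For $A \subset I$ and $\abs{\theta} \leq \pi$,
\[
\abs{F(\chf{A}, e^{\mathrm{i} \theta}) - (-1)^{\abs{A}} e^{\mathrm{i} (W(I) + \eps(A)) \theta}} \leq U^{2/3} \theta^2.
\]
\end{enumerate}
\end{Prop}

\begin{proof}
Write $F_i(X_i, z) = \E F_i(X_i, z) + c_i(z) \xi_i$. As $z \rightarrow \infty$ we have $c_i(z) = O(z)$, while in the expectation the poles cancel:
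\[
\E F_i(X_i, z) = p_i \, \frac{p_i + q_i z}{p_i + q_i z^{-1}} - q_i z = \frac{\eps_i}{p_i + q_i z^{-1}} = O(1).
\]
So the coefficient of $\xi_S$ in $F$ is $O(z^{\abs{S}})$, and contains no power $z^j$ with $j > \abs{S}$. This proves (a).

\br
For (b), $F_i(0, e^{\mathrm{i} \theta}) = e^{\mathrm{i} \psi_i(\theta)}$ with $\psi_i(\theta) = 2 \arg (p_i + q_i e^{\mathrm{i} \theta})$. Differentiating,
\[
\psi_i'(\theta) = 1 - \frac{\eps_i}{1 - 4 p_i q_i \sin^2 (\theta/2)},
\]
and therefore
\[
0 \leq 2 q_i - \psi_i'(\theta) \leq 4 p_i q_i \eps_i \tan^2 (\theta/2).
\]
The ratio $(2 \tan(\theta/2) - \theta)/\theta^3$ increases on $(0, \pi)$, and is less than $1/8$ at $\pi/2$. Hence
\[
\abs{\psi_i(\theta) - 2 q_i \theta} \leq \tfrac{1}{2} p_i q_i \eps_i \abs{\theta}^3 \qquad \text{for } \abs{\theta} \leq \pi/2.
\]
Also $\abs{A} + \sum_{i \in I \setminus A} 2 q_i = W(I) + \eps(A)$. So for $\abs{\theta} \leq \pi/2$ the left-hand side in (b) is at most $V \abs{\theta}^3 / 2$. It is always at most $2$, and $2 \leq U \abs{\theta}^3/2$ for $\abs{\theta} \geq \pi/2$. In all cases it is bounded by
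\[
\min \bigl(2, U \abs{\theta}^3 / 2 \bigr) \leq 2^{1/3} \bigl(U \abs{\theta}^3 / 2 \bigr)^{2/3} \leq U^{2/3} \theta^2. \qedhere
\]
\end{proof}

\begin{Remark}
Up to a power of $z$, the function $F$ is a Blaschke product in $1/z$. The exponent $1/3$ is familiar from the Fourier coefficients of powers of a Blaschke factor, which Szehr and Zarouf \cite{Szehr-Zarouf} use, also through duality, in a different extremal problem.
\end{Remark}

\subsection{The covering threshold}

\begin{Thm}
\label{Thm:General}
For all $n$ and all $q_1, \ldots, q_n \in (0,1)$, with $W$ and $V$ as in \eqref{W-V},
\[
W - 62 (V + 2)^{1/3} \leq \kappa \leq W.
\]
\end{Thm}

\noindent
We will average the $H_j$ over a window around $j = W(I)$. The average need not be largest at $0$. However, it is largest at some $\chf{A}$ with $\eps(A)$ small, and the coordinates in $A$ can be handled separately by Lemma~\ref{Lemma:Crude}.

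\begin{proof}
The upper bound is in Proposition~\ref{Prop:Selberg}. For the lower bound, let $M = \lceil 10 \, U^{1/3} \rceil \geq 13$, and take the Fej\'{e}r-Korovkin kernel \cite{Korovkin}
\[
a(\theta) = c_M \abs{\sum_{l=1}^{M-1} \sin \frac{\pi l}{M} \, e^{\mathrm{i} l \theta}}^2, \qquad \hat{a}(l) = \int_{-\pi}^\pi a(\theta) e^{\mathrm{i} l \theta} \,d\theta,
\]
normalized by $\hat{a}(0) = 1$. It is non-negative and even, $\hat{a}(l) = 0$ for $\abs{l} > M - 2$, and $\hat{a}(1) = \cos(\pi/M)$. Since $\theta^2 \leq \frac{\pi^2}{2} (1 - \cos \theta)$ on $[-\pi, \pi]$,
\begin{equation}
\label{Kernel}
\int_{-\pi}^\pi a(\theta) \theta^2 \,d\theta \leq \frac{\pi^4}{4 M^2} \leq \frac{25}{M^2}, \qquad \int_{-\pi}^\pi a(\theta) \abs{\theta} \,d\theta \leq \frac{5}{M}.
\end{equation}
For $A \subset I$, let $j(A)$ be an integer nearest to $W(I) + \eps(A)$, and let $j_0 = j(\emptyset)$. Define
\[
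h(x) = \int_{-\pi}^\pi a(\theta) e^{-\mathrm{i} j_0 \theta} F(x, e^{\mathrm{i} \theta}) \,d\theta = \sum_j \hat{a}(j - j_0) H_j(x).
\]
This function is real, and by Proposition~\ref{Prop:Generating}(a) its order is at least $j_0 - M + 2$. By part (b) of that proposition and \eqref{Kernel}, for every $A \subset I$,
\begin{equation}
\label{Approximation}
\begin{split}
\abs{h(\chf{A}) - (-1)^{\abs{A}} \, \hat{a}(j(A) - j_0)}
&\leq \int_{-\pi}^\pi a(\theta) \Bigl( U^{2/3} \theta^2 + \frac{\abs{\theta}}{2} \Bigr) \,d\theta \\
&\leq \frac{1}{4} + \frac{5}{26} < \frac{1}{2}.
\end{split}
\end{equation}
In particular $h(0) > 1/2$.

\br
Now let $A$ be such that $\abs{h}$ is maximal at $\chf{A}$. Then $\abs{h(\chf{A})} > 1/2$, so \eqref{Approximation} forces $\hat{a}(j(A) - j_0) \neq 0$. Thus $j(A) - j_0 \leq M - 2$, and $\eps(A) \leq M - 1$. Using Lemma~\ref{Lemma:Certificates}(b), (c) and Lemma~\ref{Lemma:Crude},
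\[
\begin{split}
\nu(I) &\geq \nu(I \setminus A) + \nu(A) \\
&\geq \bigl( j_0 - M + 2 - \abs{A} \bigr) + \bigl( W(A) - 4 \eps(A) - 1 \bigr) \\
&= j_0 - M + 1 - 5 \eps(A) \\
&\geq W(I) - 6 (M - 1) - \tfrac{1}{2}.
\end{split}
\]
By Lemma~\ref{Lemma:Certificates}(d), each coordinate outside $I$ adds $1$ to the order, and it also adds $1$ to $W$. Part (a) of that lemma finally gives
\[
\kappa \geq W - 60 \, U^{1/3} - \tfrac{3}{2} \geq W - 62 \, U^{1/3}. \qedhere
\]
\end{proof}

\begin{Ex}
Consider a rectangle $B_1 \times \ldots \times B_n$ of measure $\delta \in (0,1)$ in a product of finite probability spaces. It follows from \cite{EGLNV} that every $k$-wise independent law with the same marginals charges it, once $k \geq C \log(2/\delta)$. Apply the theorem to the complements of the sides. Since $W \leq 2 \log(1/\delta)$, any $k > 2 \log(1/\delta)$ suffices. Conversely, take all $p_i = \delta^{1/n}$. Then $V \leq \log(1/\delta)$, and $W \rightarrow 2 \log(1/\delta)$ as $n \rightarrow \infty$. So the least $k$ which works for all rectangles of measure $\delta$ is
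\[
2 \log(1/\delta) - O \bigl( \log^{1/3} (1/\delta) \bigr), \qquad \delta \rightarrow 0.
\]
\end{Ex}

\begin{Ex}
Let $k + 1 \leq 2 \lambda - 62 (\lambda + 2)^{1/3}$. For $n > 2 \lambda$ and $q_i = \lambda/n$, there is a $(k+1)$-wise independent covering. Under these coverings, the first $k+1$ moments of $Y$ converge to those of the Poisson distribution. By uniform integrability, any limit point of the laws of $Y$ is a distribution on the positive integers whose first $k$ moments are the Poisson ones. So the threshold in Selberg's model problem is at most $k/2 + O(k^{1/3})$, which matches the lower bound in \cite{Brady}.
\end{Ex}

\section{Equal probabilities}
\label{Section:Equal}

\subsection{Notation}
From now on all $q_i = q < 1/2$, and we drop the indices from $p, r, \eps$. Put $\sigma^2 = n p q$, so that
\[
W = 2 q n, \qquad V = \eps \sigma^2.
\]
The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide only absolute constants. For integers $0 \leq d \leq N$, the Krawtchouk polynomial $K = K_{d,N}$ is the coefficient
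\[
K(x) = [z^d] \, (1 - z)^x (1 + r z)^{N - x}.
\]
Let $Z = X_1 + \ldots + X_N$. Then $K(Z)$ is the sum of $\xi_S$ over the $d$-element subsets of $\set{1, \ldots, N}$. So $K(Z)$ is orthogonal to the polynomials in $Z$ of lower degree, and
\begin{equation}
\label{Transform}
\E \left[ K(Z) t^Z \right] = \binom{N}{d} q^d p^{N-d} (1 - t)^d (1 + r t)^{N - d}.
\end{equation}
If $\E_i$ denotes integration over $X_i$, then $\sum_i (\xi_S - \E_i \xi_S) = \abs{S} \xi_S$. This gives the classical difference equation
\begin{equation}
\label{Difference}
q (N - x) K(x+1) + p x K(x-1) = (q N - d + \eps x) K(x), \qquad 0 \leq x \leq N.
\end{equation}

\subsection{Above the threshold}
As in Selberg's $\Lambda^2 \Lambda^-$ sieve \cite{Selberg}, we multiply a square by a Bonferroni polynomial. For a suitable square, the resulting bound has a closed form.

\begin{Prop}
\label{Prop:Integrals}
Let $L, d \geq 0$ be integers with $L + 2d \leq k \leq n-1$, and put $b = n - L - d - 1$. Every $k$-wise independent $\mu$ satisfies
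\[
(-1)^L \left( \frac{\mu(Y=0)}{p^n} - 1 \right) \leq \rho = \frac{\int_0^1 t^L (1 - t)^d (1 + r t)^b \,dt}{\int_0^{1/r} t^L (1 + t)^d (1 - r t)^b \,dt}.
\]
\end{Prop}

\begin{proof}
Let $N = n - L - 1$, $K = K_{d,N}$ and $R(y) = K(y - L - 1)$. The polynomial $\binom{y-1}{L} R(y)^2$ has degree at most $k$. It equals $(-1)^L R(0)^2$ at $0$, and is non-negative at the positive integers. Comparing its integrals with respect to $\mu$ and $P$,
\begin{equation}
\label{Comparison}
(-1)^L \bigl( \mu(Y=0) - p^n \bigr) R(0)^2 \leq T = \sum_{y > L} \binom{y-1}{L} R(y)^2 P(Y = y).
\end{equation}
For $y > L$,
\begin{equation}
\label{Shift}
y \binom{y-1}{L} P(Y = y) = c_0 \, P(Z = y - L - 1), \qquad c_0 = \frac{n! \, q^{L+1}}{L! \, N!}.
\end{equation}
Since $(K(x) - R(0))/(x + L + 1)$ is a polynomial of degree less than $d$, orthogonality gives
\[
\begin{split}
T = c_0 \E \left[ \frac{K(Z)^2}{Z + L + 1} \right] &= c_0 R(0) \E \left[ \frac{K(Z)}{Z + L + 1} \right] \\
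&= c_0 R(0) \int_0^1 t^L \E \left[ K(Z) t^Z \right] dt.
\end{split}
\]

\br
To compute $R(0)$, consider
\[
G(t) = (-1)^L \E \left[ \binom{Y-1}{L} R(Y) t^Y \right].
\]
It is obtained from $(p + q t)^n$ by applying a polynomial in $t \partial_t$ of degree at most $L + d < n$. So $G(-1/r) = 0$. By \eqref{Shift}, $G'(t) = c_0 (-t)^L \E [K(Z) t^Z]$. Therefore
\[
p^n R(0) = G(0) = c_0 \int_0^{1/r} t^L \E \left[ K(Z) (-t)^Z \right] dt.
\]
Now \eqref{Transform} shows that $R(0) > 0$ and $T = \rho \, p^n R(0)^2$. Substitute this into \eqref{Comparison}.
\end{proof}

\begin{Thm}
\label{Thm:Cutoff}
Suppose that $D = k - 2 q n \geq 12$. Then every $k$-wise independent $\mu$ satisfies
\[
\abs{\frac{\mu(Y=0)}{p^n} - 1} \leq 2 \exp \left( - \frac{1}{40} \min \Bigl( D, \frac{D^{3/2}}{V^{1/2}} \Bigr) \right).
\]
\end{Thm}

\begin{proof}
We may assume that $k \leq n - 1$, and then $D \leq \eps k$. The range
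\[
\frac{D}{4 \eps} \leq L \leq \frac{D}{2 \eps} - 1
\]
contains an even and an odd integer, both less than $k$. So it suffices to estimate $\rho$ for any $L$ in this range, with $d = \lfloor (k - L)/2 \rfloor$. We have
\[
2 p (d - r b) = 2d + 2 q (L + 1) - 2 q n \geq D - \eps (L + 1) \geq D/2.
\]
Denote by $\varphi(t)$ the integrand in the denominator of $\rho$. For $0 < t < 1$, the integrand in the numerator equals
\[
\varphi(t) \exp \bigl( 2 b \artanh (r t) - 2 d \artanh t \bigr) \leq \varphi(t) \, e^{-2 (d - r b) t} \leq \varphi(t) \, e^{-D t/2},
\]
because $\artanh(r t) \leq r \artanh t$ and $\artanh t \geq t$.

\br
It remains to see that $\varphi$ has little mass near $0$. Note that $d \geq r b$ and $r (1 + r) b \leq n q / p^2 \leq 8 \sigma^2$. So for $t \leq 1/2$,
\[
\frac{\varphi'(t)}{\varphi(t)} = \frac{L}{t} + \frac{d}{1 + t} - \frac{r b}{1 - r t} \geq \frac{L}{t} - \frac{r (1 + r) b \, t}{(1 + t)(1 - r t)} \geq \frac{L}{t} - 11 \sigma^2 t.
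\]
Thus $t^{-L/2} \varphi(t)$ increases on $(0, t_0]$, where
\[
t_0 = \min \left( \frac{1}{2}, \sqrt{\frac{L}{22 \sigma^2}} \right) \geq \min \left( \frac{1}{2}, \sqrt{\frac{D}{88 V}} \right).
\]
It follows that $\int_0^{t_0/2} \varphi \leq 2^{-L/2} \int_0^{t_0} \varphi$. Splitting the numerator of $\rho$ at $t_0/2$, we get
\[
\rho \leq 2^{-L/2} + e^{-D t_0/4}.
\]
Since $L \geq D/4$, the result follows.
\end{proof}

\subsection{The second term}
The square in Proposition~\ref{Prop:Selberg} is non-negative on the whole line, although only its values at the integers matter. So it can be lowered slightly near each of its non-integer zeros. The idea of improving Selberg's polynomial at these zeros is due to Brady \cite{Brady}, who applied it in the Poisson case. We need a version which is uniform in $q$.

\begin{Thm}
\label{Thm:Second}
There are absolute constants $c, V_0 > 0$ such that, whenever $V \geq V_0$,
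\[
\kappa \leq W - c V^{1/3}.
\]
\end{Thm}

\begin{proof}
Let $\eta$ be the absolute constant from Lemma~\ref{Lemma:Values} in the appendix. We will first choose a small constant $\delta \leq \eta$, and then a large $V_0$, with $\delta V_0^{1/3} \geq 1$ in particular. None of the implied constants below depend on $\delta$. Put
\[
N = n - 2, \qquad d = \lfloor q N - \delta V^{1/3} \rfloor, \qquad \Delta = q N - d, \qquad B = \eta V^{1/3}/\eps.
\]
Then $1 \leq \delta V^{1/3} \leq \Delta \leq 2 \delta V^{1/3}$. Since $V \leq \sigma^2$, for large $V_0$ we also have $\Delta \leq \sigma$ and $1 \leq d \leq N$.

\br
Let $K = K_{d,N}$. The function $R$ of Proposition~\ref{Prop:Selberg} equals
\[
[z^d] \, (1 - z)^{-2} \prod_{i=1}^n (1 + z \xi_i) = K(Y - 2),
\]
and we write $R(y) = K(y-2)$. Denote $w(y) = (y - 1) R(y)^2 P(Y = y)$. We have $0 \leq q n - d - 1 \leq \Delta$, and so $\E f(Y) \leq \E \abs{Y - qn} \leq \sigma$. Thus \eqref{Selberg} gives
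\begin{equation}
\label{Loss}
\sum_{y=0}^n w(y) \leq 2 \delta \, p^{-n} \sigma V^{1/3}, \qquad \abs{w(0)} \leq p^{-n} \sigma^2.
\end{equation}
For $2 \leq y \leq n$, with $u_x$ as in \eqref{u},
\[
w(y) = p^{-n} \, n (n-1) p^2 q^2 \, P(Z = d)^2 \, \frac{u_{y-2}^2}{y} \asymp p^{-n} \sigma^2 \, \frac{u_{y-2}^2}{y}.
\]
Here we used $K(0) = p^{-N} P(Z = d)$, and the estimate $P(Z = d) \asymp 1/\sigma$, which follows from Stirling's formula since $\sigma$ is large and $\abs{d - qN} \leq \sigma$.

\br
Let $J$ be the set of odd integers in $[B/2, B - 1]$. Since $B \geq \eta V_0^{1/3}$ is large, $\abs{J} \asymp B$. By Lemma~\ref{Lemma:Values}, for each $x \in J$ the polynomial $R$ has a zero $t_x \in (x + 2, x + 3)$, and
\begin{equation}
\label{Endpoints}
w(x+2), \; w(x+3) \gtrsim p^{-n} \sigma^2 B^{-3/2}.
\end{equation}
Let $e_x \in (0, 1/2]$ be the distance from $t_x$ to the nearest integer, and define
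\[
Q(y) = R(y)^2 \left( 1 - \frac{1}{2} \sum_{x \in J} \frac{e_x^2}{(y - t_x)^2} \right).
\]
This is a polynomial of degree at most $2d$. An integer $y$ is an endpoint of at most one of the intervals $(x+2, x+3)$, and its distances to the others are distinct positive integers. So at an integer the sum is at most $1 + \frac{1}{4} \cdot \frac{\pi^2}{6} < 2$, and $Q(y) \geq 0$. Moreover,
\begin{equation}
\label{Balance}
\E \left[ (1 - Y) Q(Y) \right] = - \sum_{y=0}^n w(y) + \frac{1}{2} \sum_{x \in J} \sum_{y=0}^n \frac{e_x^2 \, w(y)}{(y - t_x)^2}.
\end{equation}

\br
In the inner sum, only the term $y = 0$ is negative, and by \eqref{Loss} its absolute value is at most $p^{-n} \sigma^2 B^{-2}$. The integer nearest to $t_x$ contributes one of the values in \eqref{Endpoints}, which dominates when $B$ is large. So the double sum in \eqref{Balance} is
\[
\gtrsim p^{-n} \sigma^2 B^{-1/2} = \eta^{-1/2} \, p^{-n} \sigma V^{1/3}.
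\]
Comparing with \eqref{Loss}, we see that \eqref{Balance} is positive if $\delta$ is a small enough absolute constant. Applying \eqref{Duality} to $\Phi = (1 - Y) Q(Y)$, we conclude that $\kappa \leq 2d \leq W - 2 \delta V^{1/3}$.
\end{proof}

\begin{Cor}
Inequalities \eqref{Main} hold for all $k \geq 1$ and $1/2 < p < 1$. In particular,
\[
n_c(k,p) = \frac{k}{2 (1 - p)} \Bigl( 1 + O(k^{-2/3}) \Bigr)
\]
uniformly in this range.
\end{Cor}

\begin{proof}
The bits are $1 - X_i$, so $n_c(k,p)$ is the least $n$ for which $\kappa \geq k$. Let $T = C_1 (1 + \eps k)^{1/3}$ and $n = \lceil (k + T)/(2q) \rceil$. Then $k + T \leq W \leq k + T + 1$, and
\[
V + 2 \leq \eps W + 2 \leq \eps k + T + 3 \leq (T/62)^3
\]
if the absolute constant $C_1$ is large. Theorem~\ref{Thm:General} gives $\kappa \geq k$, and so $2 q \, n_c \leq k + T + 1$.

\br
Conversely, let $n = n_c(k,p)$. Theorem~\ref{Thm:General} gives $2 q n \geq k$, and hence $V \geq \eps k/4$. If $\eps k \geq 4 V_0$, then Theorem~\ref{Thm:Second} gives $2 q n - k \geq c (\eps k/4)^{1/3}$. Otherwise, the lower bound in \eqref{Main} follows from $2 q n \geq k$ by increasing $C$.
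\end{proof}

\begin{Remark}
Together, Theorems~\ref{Thm:General}, \ref{Thm:Cutoff} and \ref{Thm:Second} locate the whole transition. Write $k = 2 q n + s V^{1/3}$, and let $V \rightarrow \infty$ with $s$ bounded. Eventually $m(n,k,p) = 0$ for $s \leq -63$, and $m(n,k,p) > 0$ for $s > -c$. For $s \geq 1$, eventually
\[
1 - 2 e^{-s^{3/2}/40} \leq \frac{m(n,k,p)}{p^n} \leq 1.
\]
\end{Remark}

\appendix

\section{Krawtchouk polynomials near the origin}
\noindent
We keep the notation of Section~\ref{Section:Equal}, with $N = n-2$, $0 \leq d \leq N$, $K = K_{d,N}$ and $\Delta = q N - d$. For $0 \leq x \leq N$, put
\begin{equation}
\label{u}
u_x = \frac{K(x)}{K(0)} \sqrt{\binom{N}{x} r^x}.
\end{equation}

\begin{Lemma}
\label{Lemma:Values}
There is an absolute constant $\eta \in (0,1)$ with the following property. Suppose that $\eta V^{1/3} \geq 6$ and $0 < \Delta \leq 2 \eta V^{1/3}$, and let $B = \eta V^{1/3}/\eps$. Then for all integers $x \in [B/2, B]$, the sign of $u_x$ is $(-1)^{\lfloor x/2 \rfloor}$, and $u_x^2 \gtrsim B^{-1/2}$.
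\end{Lemma}

\begin{proof}
Until the last line, the implied constants do not depend on $\eta$. Since $B = \eta \sigma^2 V^{-2/3}$, we have $6 \leq B \leq n/4 \leq N/2 - 1$, and
\begin{equation}
\label{Scales}
\eps B^{3/2}/\sigma = \eta^{3/2}, \qquad \Delta B^{1/2}/\sigma \leq 2 \eta^{3/2}.
\end{equation}
With $\alpha_x = \sqrt{p q (x+1)(N - x)}$, equation \eqref{Difference} becomes
\[
\alpha_x u_{x+1} + \alpha_{x-1} u_{x-1} = (\Delta + \eps x) u_x, \qquad u_{-1} = 0, \quad u_0 = 1.
\]
Define $g_0 = g_1 = 1$ and $\alpha_x g_{x+1} = \alpha_{x-1} g_{x-1}$ for $x \geq 1$. Then $\alpha_x g_x g_{x+1} = \alpha_0 \asymp \sigma$, and
\[
\frac{g_{x+1}^2}{g_{x-1}^2} = \frac{x}{x+1} \cdot \frac{N - x + 1}{N - x}.
\]
The product of the second factors over any set of $x \leq N/2$ lies between $1$ and $2$. So by Wallis's formula, $g_x^2 \asymp (x+1)^{-1/2}$ for $x \leq B$.

\br
Substitute $u_x = (-1)^{\lfloor x/2 \rfloor} g_x v_x$. The recursion turns into
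\[
v_{x+1} - v_{x-1} = (-1)^x \gamma_x v_x, \qquad v_{-1} = 0, \quad v_0 = 1,
\]
where
\[
\gamma_x = \frac{(\Delta + \eps x) \, g_x^2}{\alpha_0} \asymp \frac{\Delta + \eps x}{\sigma \sqrt{x+1}}.
\]
By \eqref{Scales}, $\sum_{x \leq B} \gamma_x \lesssim \eta^{3/2}$. Fix $\eta$ so that this sum is at most $1/2$. We have
\[
v_x = \sum_{\substack{j < x \\ j \text{ even}}} \gamma_j v_j \quad (x \text{ odd}), \qquad v_x = 1 - \sum_{\substack{j < x \\ j \text{ odd}}} \gamma_j v_j \quad (x \text{ even}).
\]
So by induction on $x \leq B$, $0 < v_x \leq 1/2$ for odd $x$, and $3/4 \leq v_x \leq 1$ for even $x$. This gives the signs. Finally, for odd $x \in [B/2, B]$,
\[
v_x \geq \frac{3}{4} \sum_{\substack{j < x \\ j \text{ even}}} \gamma_j \gtrsim \frac{\eps B^{3/2}}{\sigma} = \eta^{3/2}.
\]
Thus $u_x^2 \gtrsim \eta^3 B^{-1/2}$ for all integers $x \in [B/2, B]$, and $\eta$ is an absolute constant.
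\end{proof}

\end{document}
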